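\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathscr{P}_2}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Geo}{\mathrm{Geo}}

\title[Gradient flows over CAT(0) and RCD spaces]{Gradient flows in Wasserstein spaces over CAT(0) and RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every lower semicontinuous, displacement semiconvex functional on the quadratic Wasserstein space over $X$ generates a gradient flow in the sense of evolution variational inequalities, whenever $X$ is a separable complete $\CAT(0)$ space or an $\RCD(K,N)$ space with $N<\infty$. The result also holds over complete Riemannian manifolds, and it extends to Euclidean polyhedral complexes of any dimension. No compactness or continuity is required of the functional. The argument combines Ekeland's principle with a finite difference form of the symmetry of the first variation, which passes from $X$ to its Wasserstein space. Conversely, the existence of these flows singles out $\CAT(0)$ spaces among Busemann spaces and $\RCD(K,N)$ spaces among $\CD(K,N)$ spaces.
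\end{abstract}

\maketitle

\section{Introduction}

Given a functional $\phi$ on a complete metric space $(Y,d)$ and $\lambda\in\R$, the evolution variational inequality for a curve $t\mapsto u_t$ reads
\begin{equation}\label{evi}
\frac12\frac{d^+}{dt}d^2(u_t,y)+\frac\lambda2 d^2(u_t,y)\le\phi(y)-\phi(u_t)\qquad\text{for all }y\in D(\phi).
\end{equation}
Here $D(\phi)=\{\phi<+\infty\}$ and $d^+/dt$ is the upper right derivative. In a Hilbert space \eqref{evi} characterizes the gradient flow of a $\lambda$-convex functional. In a general space it yields uniqueness, the contraction estimate and the energy identity, but it need not have solutions.

We are interested in $Y=\PP(X)$, the space of Borel probability measures with finite second moment on a complete separable geodesic space $X$, endowed with the Wasserstein distance $W_2$. Since the work of McCann \cite{Mc} and of Jordan, Kinderlehrer and Otto \cite{JKO}, this is the standard setting for diffusion, drift and aggregation equations. Our aim is to find the base spaces $X$ over which convexity alone is enough to solve \eqref{evi}.

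Throughout, a geodesic $a:[0,1]\to Y$ is minimizing and has constant speed $|a|:=d(a_0,a_1)$, possibly zero.

\begin{definition}\label{def1}
A functional $\phi:Y\to(-\infty,+\infty]$ is $\lambda$-convex if any two points of $D(\phi)$ are joined by at least one geodesic $a$ such that
\begin{equation}\label{convex}
\phi(a_s)\le(1-s)\phi(a_0)+s\phi(a_1)-\frac\lambda2s(1-s)|a|^2\qquad\text{for all }s\in[0,1].
\end{equation}
Such a geodesic is called admissible.
\end{definition}

\begin{definition}\label{def2}
An $\EVI_\lambda$ solution is a continuous curve $u:[0,\infty)\to Y$ such that $u_t\in D(\phi)$ and \eqref{evi} holds for every $t>0$. We say that $\phi$ generates an $\EVI_\lambda$ flow if a solution starts from each point of $\overline{D(\phi)}$. The space $Y$ has the generation property if, for all $\lambda\in\R$, every proper, lower semicontinuous, $\lambda$-convex functional on $Y$ generates an $\EVI_\lambda$ flow.
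\end{definition}

The classical proofs of the generation property need the squared distance to be either semiconvex or semiconcave. Neither is available in $\PP(X)$ in general. Optimization over couplings produces concave corners, branching of geodesics in $X$ produces convex ones, and $\PP(X)$ has a lower curvature bound only if $X$ is nonnegatively curved \cite{St1}. Nevertheless we prove the following two statements.

\begin{theorem}\label{main1}
Let $X$ be a complete separable geodesic space of one of the following kinds:
\begin{itemize}
\item[\it a)] a $\CAT(0)$ space, or a proper space with curvature locally bounded above;
\item[\it b)] a space with curvature locally bounded below in the sense of Alexandrov;
\item[\it c)] an $\RCD(K,N)$ space, with $K\in\R$ and $1\le N<\infty$.
\end{itemize}
Then $\PP(X)$ has the generation property. So do the iterated spaces $\PP(\PP(X))$, $\PP(\PP(\PP(X)))$, and so on.
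\end{theorem}

\begin{theorem}\label{main2}
Let $X$ be a complete separable geodesic space.
\begin{itemize}
\item[\it i)] If $X$ is a Busemann space, then $\PP(X)$ has the generation property if and only if $X$ is $\CAT(0)$.
\item[\it ii)] If $(X,d,\mathfrak m)$ is a $\CD(K,N)$ space with $N<\infty$, then $\PP(X)$ has the generation property if and only if $(X,d,\mathfrak m)$ is $\RCD(K,N)$.
\end{itemize}
\end{theorem}

Reference measures are assumed to have full support, and local curvature bounds may depend on the point. Thus {\it a)} contains every complete connected Riemannian manifold, every separable complete $\R$-tree and every separable complete Euclidean building. Theorem \ref{main1} will be deduced from a statement about abstract metric spaces, Theorem \ref{th:abstract}. Its only geometric hypothesis, which we call weak commutativity, is inherited by the Wasserstein space.

Let us review what was known. Flows of convex functions on $\CAT(0)$ spaces were constructed by Mayer \cite{Ma} and Jost \cite{J}. Ambrosio, Gigli and Savar\'e \cite{AGS} treated $\PP$ of a Hilbert space through generalized geodesics. Savar\'e \cite{Sa} introduced a criterion based on semiconcavity of the squared distance and a local angle condition, and observed that it is stable under the Wasserstein construction. For compact Alexandrov bases see also Ohta \cite{O} and Gigli and Ohta \cite{GO}. Ohta and P\'alfia \cite{OP} combined semiconvexity of the squared distance with a symmetry of the first variation, which they named commutativity. Lytchak \cite{Ly} constructed gradient curves of locally Lipschitz functions on a wide class of locally compact spaces. Some Riemannian feature is needed, as shown in normed spaces by \cite{OS,RT}.

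Over $\RCD$ spaces, the results that we know concern particular energies: the entropy \cite{AGS2,AGMR}, internal energies \cite{AMS}, and continuous potentials \cite{St2}. The closest work to ours is the recent paper of Laschos \cite{La}. By splitting the squared distance into a semiconvex and a semiconcave part, he obtains the generation property of $\PP(X)$ for finite Euclidean complexes of dimension at most two. Over $\CAT(0)$ bases he treats potential and interaction energies, and over the hyperbolic plane finite continuous energies. In \cite[\S8.5]{La} he leaves open the case of general lower semicontinuous energies over the hyperbolic plane, over the whole tetrahedral soap film cone, and over bases with a cut locus. Theorem \ref{main1} and Corollary \ref{cor:cone} give positive answers for the hyperbolic plane, for that cone and for all complete Riemannian manifolds. We make no claim for $N=\infty$, nor for non-proper locally $\CAT(\kappa)$ spaces outside the listed classes.

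Two techniques are borrowed. The Euler scheme relaxed by Ekeland's principle, and the control of its errors through the decay of the slope, come from Muratori and Savar\'e \cite{MS}, who use them when a flow is already known to exist. The maximization of a penalized error is modelled on comparison proofs for viscosity solutions \cite{CL}.

Section \ref{sec:prel} introduces weak commutativity and lifts it to $\PP(X)$. Section \ref{sec:main} contains the abstract theorem and the proof of Theorem \ref{main1}. In Section \ref{sec:convexity} we draw consequences for convexity and prove Theorem \ref{main2}. The verification of weak commutativity under curvature bounds is independent of the rest and is deferred to Section \ref{sec:curvature}. Section \ref{sec:cones} deals with polyhedral bases, where there may be no curvature bound at all.

\section{Preliminary notions}\label{sec:prel}

\subsection{A weak form of commutativity}

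Let $a$ be a geodesic, $s\in(0,1)$ and $\theta,r\in(0,1]$. For a geodesic $b$ with $b_0=a_s$ we set
\begin{equation}\label{defect}
\DD(a,b;s,\theta,r):=\frac{d^2(b_r,a_1)-d^2(a_s,a_1)}{2r}+\frac{d^2(a_{s-\theta s},b_1)-d^2(a_s,b_1)}{2\theta s}.
\end{equation}
The first quotient measures how the distance from $a_1$ changes when we move along $b$. The second measures how the distance from $b_1$ changes when we move backwards along $a$. In a Hilbert space they tend to $-\langle\dot a,\dot b\rangle$ and $\langle\dot a,\dot b\rangle$ as $r,s\to0$.

It is useful to introduce
\begin{equation}\label{PQ}
P:=\frac{d(b_r,a_1)-d(a_s,a_1)}{r|b|},\qquad Q:=\frac{d(a_{s-\theta s},b_1)-d(a_s,b_1)}{\theta s|a|},
\end{equation}
with the convention $0/0=0$. Both numbers lie in $[-1,1]$, and expanding the squares gives
\begin{equation}\label{expand}
\DD=|a||b|\big((1-s)P+Q\big)+\frac12\big(rP^2|b|^2+\theta sQ^2|a|^2\big).
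\end{equation}
In particular $\DD\le2(|a|^2+|b|^2)$.

\begin{definition}\label{def:wc}
A metric space is weakly commutative if for every $\eps>0$ there are $\theta,\chi\in(0,1]$ such that, for every geodesic $a$, every compact set $E$ and every $m>0$,
\begin{equation}\label{wc}
\limsup_{s\downarrow0}\ \sup_b\Big\{\DD(a,b;s,\theta,\chi ms)-\eps\Big(\frac{|a|^2}m+m|b|^2\Big)\Big\}\le0 .
\end{equation}
The supremum is taken over all geodesics $b$ with $b_0=a_s$ and $b_1\in E$.
\end{definition}

This is a variant of the commutativity of \cite{OP}. It is one-sided, it does not ask for the existence of angles, and $b$ starts from $a_s$ rather than $a_0$. No uniformity in $a$ or $E$ is required of the limit. The next two propositions are proved in Section \ref{sec:curvature}.

\begin{pro}\label{pro1}
The spaces in {\rm a)} and {\rm b)} of Theorem \ref{main1} are weakly commutative.
\end{pro}

\begin{pro}\label{pro2}
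Every $\RCD(K,N)$ space with $N<\infty$ is weakly commutative.
\end{pro}

\subsection{Some facts on convex functionals}

We use Ekeland's principle \cite{Ek} in the following form. If $\Psi$ is lower semicontinuous and bounded below on a complete space, $\Psi(x)<\infty$ and $\eta>0$, then there is $z$ with
\[
\Psi(z)\le\Psi(x),\qquad\Psi(z)\le\Psi(w)+\eta\,d(z,w)\quad\text{for all }w.
\]

Let $\phi$ be proper, lower semicontinuous and $(-L)$-convex, with $L\ge0$. Fix $x_*\in D(\phi)$. Then $\phi\ge\phi(x_*)-1$ on some closed ball of radius $r_*>0$ about $x_*$, and \eqref{convex} gives
\begin{equation}\label{lower}
\phi(y)\ge\phi(x_*)-1-\frac{d(x_*,y)}{r_*}-\frac L2d^2(x_*,y)\qquad\text{for all }y.
\end{equation}
The slope of $\phi$ at $x\in D(\phi)$ is $|\partial\phi|(x):=\limsup_{y\to x}(\phi(x)-\phi(y))^+/d(x,y)$. If it is finite, letting $s\downarrow0$ in \eqref{convex} yields
\begin{equation}\label{slope}
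\phi(y)\ge\phi(x)-|\partial\phi|(x)\,d(x,y)-\frac L2d^2(x,y)\qquad\text{for all }y.
\end{equation}

We quote two facts from \cite[\S3]{MS}. First, a continuous curve is an $\EVI_\lambda$ solution if and only if $\phi\circ u$ is locally integrable on $(0,\infty)$ and
\begin{equation}\label{intevi}
\frac12d^2(u_{t_2},y)-\frac12d^2(u_{t_1},y)\le\int_{t_1}^{t_2}\Big(\phi(y)-\phi(u_t)-\frac\lambda2d^2(u_t,y)\Big)dt
\end{equation}
for all $0<t_1<t_2$ and $y\in D(\phi)$. Second, any two solutions satisfy $d(u_t,w_t)\le e^{-\lambda t}d(u_0,w_0)$; moreover $u$ and $\phi\circ u$ are locally Lipschitz on $(0,\infty)$, and
\begin{equation}\label{ede}
\frac d{dt}\phi(u_t)=-|\dot u_t|^2=-|\partial\phi|^2(u_t)\qquad\text{for a.e. }t>0,
\end{equation}
where $|\dot u_t|$ is the metric speed.

\subsection{Passage to the Wasserstein space}

Let $X$ be complete, separable and geodesic. Then so is $\PP(X)$. The set $\Geo(X)$ of geodesics is a Polish space under the uniform distance. Every geodesic $\alpha$ of $\PP(X)$ is represented by a random geodesic $A$ of $X$, in the sense that $A_t$ has law $\alpha_t$ for all $t$ and $\E|A|^2=|\alpha|^2$; see \cite{Li,AG}. Compact subsets of $\PP(X)$ are tight and have uniformly integrable second moments \cite[\S7.1]{AGS}.

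\begin{pro}\label{pro:lift}
If $X$ is weakly commutative, then so is $\PP(X)$.
\end{pro}

\begin{proof}
Given $\eps$, we keep the constants $\theta,\chi$ of $X$. Fix $m>0$, a geodesic $\alpha$ of $\PP(X)$ with a representation $A$, and a compact set $\mathcal E\subset\PP(X)$. Write $Z_s$ for the expression in braces in \eqref{wc}, in either space.

Let $\beta$ be a geodesic from $\alpha_s$ to a measure in $\mathcal E$. By the gluing lemma we may represent $\beta$ by a random geodesic $B$ with $B_0=A_s$ almost surely, without changing the law of $A$. The two subtracted terms in \eqref{defect} are computed exactly by this coupling, and the other two are bounded by it:
\begin{align*}
W_2^2(\alpha_s,\alpha_1)&=\E\,d^2(A_s,A_1),&W_2^2(\beta_r,\alpha_1)&\le\E\,d^2(B_r,A_1),\\
W_2^2(\alpha_s,\beta_1)&=\E\,d^2(A_s,B_1),&W_2^2(\alpha_{s-\theta s},\beta_1)&\le\E\,d^2(A_{s-\theta s},B_1).
\end{align*}
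Hence $Z_s(\alpha,\beta)\le\E\,Z_s(A,B)$. Fix $o\in X$. By \eqref{expand} and the triangle inequality,
\[
Z_s(a,b)\le H(a)+6\,d^2(o,b_1),\qquad H(a):=8|a|^2+6\,d^2(o,a_0),
\]
and $H(A)$ is integrable.

Let $\eta>0$. The law of $A$ is fixed and the law of $B_1$ belongs to $\mathcal E$. We can therefore choose a compact set $E\subset X$, independent of $s$ and $\beta$, such that
\[
\E\big[\big(H(A)+6\,d^2(o,B_1)\big)\mathbf 1_{\{B_1\notin E\}}\big]\le\eta .
\]
For small $\sigma>0$, let $G_\sigma(a)$ be the positive part of the supremum of $Z_s(a,b)$ over $s<\sigma$ and over geodesics $b$ from $a_s$ to $E$. The superlevel sets of $G_\sigma$ are projections of Borel sets, so $G_\sigma$ is universally measurable. It is bounded by $H+6\max_Ed^2(o,\cdot)$, and it decreases pointwise to zero as $\sigma\downarrow0$ by \eqref{wc}. For $s<\sigma$ we have
\[
\sup_\beta Z_s(\alpha,\beta)\le\eta+\E\,G_\sigma(A).
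\]
Dominated convergence and the arbitrariness of $\eta$ complete the proof.
\end{proof}

\section{From steepest descent to EVI: generation of the flow}\label{sec:main}

In this section $(Y,d)$ is complete, $\phi$ is proper, lower semicontinuous and $\lambda$-convex, and $L:=\max\{-\lambda,0\}$. Thus $\phi$ is $(-L)$-convex.

\textbf{Notation for the excess of a step}. Let $x$ have finite slope $S=|\partial\phi|(x)$. For $z\in Y$ and $t>0$ we put
\[
\Delta_x(z,t):=\phi(z)-\phi(x)+\frac L2d^2(x,z)+\frac{d^2(x,z)}{2t}+\frac t2S^2 .
\]
This measures how far the step from $x$ to $z$ in time $t$ is from steepest descent. By \eqref{slope},
\begin{equation}\label{positive}
\Delta_x(z,t)\ge\frac{(d(x,z)-tS)^2}{2t}\ge0 .
\end{equation}
If $a$ is an admissible geodesic from $z$ to $x$, then \eqref{convex} gives
\begin{equation}\label{scaling}
\Delta_x\big(a_s,(1-s)t\big)\le(1-s)\Delta_x(z,t)\qquad\text{for }0\le s<1 .
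\end{equation}

\textbf{Notation for the discrete scheme}. Let $x_0\in D(\phi)$, $0<\tau\le1$ and $L\tau\le1/2$. By \eqref{lower}, the functional $\Psi_k:=\phi+d^2(x_k,\cdot)/(2\tau)$ is bounded below. Ekeland's principle lets us choose recursively $x_{k+1}$ with
\begin{equation}\label{scheme}
\Psi_k(x_{k+1})\le\phi(x_k),\qquad\Psi_k(x_{k+1})\le\Psi_k(w)+\tau^2d(x_{k+1},w)\quad\text{for all }w\in Y.
\end{equation}
We set $u^\tau_t:=x_k$ for $k\tau\le t<(k+1)\tau$.

\begin{theorem}\label{th:abstract}
Suppose that $Y$ is weakly commutative. Then the following hold.
\begin{itemize}
\item[\it i)] Steps with small excess almost satisfy the EVI. For every $M\ge1$ and $\eps\in(0,1)$ there are $\Lambda\ge1$ and $t_0>0$ such that, whenever $x,y\in D(\phi)$ satisfy $|\partial\phi|(x)\le M$, $d(x,y)\le M$ and $\phi(y)\le\phi(x)+M$, we have
\begin{equation}\label{key}
\frac12d^2(z,y)-\frac12d^2(x,y)\le t\Big(\phi(y)-\phi(x)+\frac L2d^2(x,y)+\eps\Big)+\Lambda\,\Delta_x(z,t)
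\end{equation}
for all $z\in Y$ and $0<t\le t_0$.
\item[\it ii)] If $x_0$ has finite slope, then $u^\tau$ converges as $\tau\downarrow0$, uniformly on bounded intervals, to an $\EVI_{-L}$ solution starting from $x_0$.
\item[\it iii)] The functional $\phi$ generates an $\EVI_\lambda$ flow.
\end{itemize}
\end{theorem}

\begin{proof}
There are six steps. In the first three, which prove {\it i)}, the letter $C$ denotes constants depending only on $M$ and $L$.

\medskip
{\it Step 1: An almost maximal violation.}
Let $\eta\in(0,1/4]$, to be fixed in terms of $\eps,M,L$. Take $t_0:=\eta$, and let $\theta,\chi$ be the constants of Definition \ref{def:wc} for the tolerance $\eta$. Let $\Lambda\ge1$ and set
\begin{gather*}
c:=\phi(y)-\phi(x)+\frac L2d^2(x,y)+\eps,\\
F(z,t):=\frac12d^2(z,y)-\frac12d^2(x,y)-tc-\Lambda\Delta_x(z,t).
\end{gather*}
By \eqref{slope} and the assumptions, $|c|\le C$. The function $F$ is upper semicontinuous on $Y\times(0,t_0]$. With $\rho:=d(x,z)$, inequality \eqref{positive} and $t\le1/4$ give
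\[
F(z,t)\le M\rho-\frac{\rho^2}{8t}+Ct .
\]
Consequently $F(z,t)\le Ct$ everywhere, and $\rho\le Ct$ wherever $F(z,t)>0$.

Assume that \eqref{key} fails, so that $F$ takes a value $F_0>0$. On the set $\{F\ge F_0\}$ the variable $t$ is bounded away from zero, so this set is complete for the distance $d(z,z')+|t-t'|$. Ekeland's principle, applied to $-F$ on this set, provides $(z,t)$ with $F(z,t)\ge F_0$ and
\begin{equation}\label{ekeland}
F(z',t')\le F(z,t)+\eta\big(d(z,z')+|t-t'|\big)\qquad\text{for all }(z',t')\in Y\times(0,t_0].
\end{equation}
Outside $\{F\ge F_0\}$ this inequality is trivial. We fix this pair $(z,t)$. Note that $z\in D(\phi)$ and $\rho\le Ct$. We shall contradict \eqref{ekeland} by moving first towards $x$ and then towards $y$.

\medskip
{\it Step 2: Moving towards $x$.}
Let $a$ be an admissible geodesic from $z$ to $x$. Put $t_s:=(1-s)t$ and $g(s):=\frac12d^2(a_s,y)$. By \eqref{positive} and \eqref{scaling}, the excess does not increase from $(z,t)$ to $(a_s,t_s)$. Therefore
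\begin{equation}\label{first}
F(a_s,t_s)-F(z,t)\ge g(s)-g(0)+stc .
\end{equation}
Since $|g(s)-g(0)|\le s\rho(M+\rho)\le Cst$, we obtain
\begin{equation}\label{loss}
F(a_s,t_s)\ge F(z,t)-Cst .
\end{equation}
It is essential that this loss does not depend on $\Lambda$.

On the other hand, \eqref{first} and \eqref{ekeland} give $g(s)-g(0)\le-st\,c'$ for all $s\in(0,1)$, where $c':=c-C\eta$. It follows that there are arbitrarily small $s>0$ with
\begin{equation}\label{decay}
g(s)-g(s-\theta s)\le-\theta st\,c' .
\end{equation}
Indeed, suppose that the opposite strict inequality held for all $s\le s_1$. Summing it over $s=(1-\theta)^ks_1$, $k\ge0$, or just taking $s=s_1$ if $\theta=1$, we would get $g(s_1)-g(0)>-s_1t\,c'$.

\medskip
{\it Step 3: Moving towards $y$.}
We apply \eqref{wc} to the geodesic $a$, with $E=\{y\}$ and $m=t$. We may thus choose $s\le\eta$ such that \eqref{decay} holds and, with $r:=\chi ts$,
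\[
\DD(a,b;s,\theta,r)\le\eta\Big(\frac{\rho^2}t+t|b|^2\Big)+\eta t\le C\eta t
\]
for every geodesic $b$ from $a_s$ to $y$. Since $a_s\in D(\phi)$, we can take $b$ admissible. By \eqref{decay}, the second quotient in \eqref{defect} is at least $tc'$. Hence the first one satisfies
\[
q:=\frac{d^2(b_r,x)-d^2(a_s,x)}{2r}\le-t(c-C\eta).
\]
As $t,s\le\eta$ and $|c|\le C$, this implies $(L+1/t_s)\,q\le-c+C\eta$.

Next, \eqref{slope} gives $\phi(a_s)\ge\phi(x)-Ct$, while $|b|^2\le d^2(x,y)+Ct$. By the admissibility of $b$,
\[
\phi(b_r)-\phi(a_s)\le r\Big(\phi(y)-\phi(a_s)+\frac L2|b|^2\Big)\le r(c-\eps+C\eta).
\]
The terms containing $c$ now cancel:
\[
\Delta_x(b_r,t_s)-\Delta_x(a_s,t_s)=\phi(b_r)-\phi(a_s)+r\Big(L+\frac1{t_s}\Big)q\le r(-\eps+C\eta).
\]
We fix $\eta$ so that $C\eta\le\eps/2$ in the last expression. This determines $t_0,\theta,\chi$ independently of $\Lambda$.

Since $\frac12d^2(b_r,y)-\frac12d^2(a_s,y)\ge-r|b|^2\ge-Cr$, we deduce from \eqref{loss} that
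\[
F(b_r,t_s)\ge F(z,t)+\frac{\Lambda\eps}2r-C(st+r).
\]
But \eqref{ekeland} gives $F(b_r,t_s)\le F(z,t)+C(st+r)$. Recalling that $st=r/\chi$, we arrive at $\Lambda\eps\le C(1+1/\chi)$. This is false if $\Lambda$ is large enough, which proves {\it i)}.

\medskip
{\it Step 4: Estimates along the scheme.}
Let $x_0$ have finite slope and fix $T>0$. From now on $C$ may depend on $x_0,T,L$, but not on $\tau$, and we consider indices with $k\tau\le T+1$. Set $S_k:=|\partial\phi|(x_k)$ and $v_k:=d(x_k,x_{k+1})/\tau$. Letting $w\to x_{k+1}$ in \eqref{scheme} we find
\begin{equation}\label{slopek}
S_{k+1}\le v_k+\tau^2 .
\end{equation}
Now let $w$ tend to $x_{k+1}$ along an admissible geodesic from $x_{k+1}$ to $x_k$. This gives the first of the following inequalities, and \eqref{slope} gives the second:
\begin{equation}\label{energyk}
\tau v_k^2-\frac L2\tau^2v_k^2-\tau^3v_k\le\phi(x_k)-\phi(x_{k+1})\le\tau S_kv_k+\frac L2\tau^2v_k^2 .
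\end{equation}
Thus $(1-L\tau)v_k\le S_k+\tau^2$. Together with \eqref{slopek}, this shows that $S_k+v_k\le C$. Since $\phi(x_k)$ is nonincreasing, it follows that
\begin{equation}\label{lip}
d(u^\tau_t,u^\tau_{t'})+|\phi(u^\tau_t)-\phi(u^\tau_{t'})|\le C(|t-t'|+\tau)\qquad\text{for }t,t'\in[0,T].
\end{equation}
The first inequality in \eqref{energyk} and \eqref{slopek} also give
\[
\Delta_{x_k}(x_{k+1},\tau)\le\frac\tau2(S_k^2-v_k^2)+C\tau^2\le\frac\tau2(S_k^2-S_{k+1}^2)+C\tau^2 .
\]
The excesses are nonnegative, and their sum is therefore at most $C\tau$.

Let $B_R:=\{y:\ d(x_0,y)\le R,\ \phi(y)\le R\}$. For a suitable $M$ depending on $R$ and $T$, we can apply \eqref{key} with $x=x_k$, $z=x_{k+1}$, $t=\tau\le t_0$ and any $y\in B_R$. Summing over $k$ we obtain, for $0\le t_1\le t_2\le T$,
\begin{equation}\label{approx}
\frac12d^2(u^\tau_{t_2},y)-\frac12d^2(u^\tau_{t_1},y)\le\int_{t_1}^{t_2}\Big(\phi(y)-\phi(u^\tau_t)+\frac L2d^2(u^\tau_t,y)\Big)dt+e(\tau),
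\end{equation}
with an error at most $\eps(T+1)+C_R(1+\Lambda)\tau$. As $\eps$ is arbitrary, \eqref{approx} holds with a function $e(\tau)$ that tends to zero as $\tau\downarrow0$ and does not depend on $t_1$, $t_2$ or $y\in B_R$.

\medskip
{\it Step 5: Convergence of the scheme.}
Choose $R$ so that $B_R$ contains every $u^\tau_t$ with $t\le T$. For two step sizes $\tau,\sigma$ put $f(t):=d^2(u^\tau_t,u^\sigma_t)$. On an interval $[t,t+h]\subset[0,T]$, we apply \eqref{approx} to $u^\tau$ with $y=u^\sigma_{t+h}$, and to $u^\sigma$ with $y=u^\tau_t$. When the two inequalities are added, the energies cancel up to errors controlled by \eqref{lip}:
\[
f(t+h)\le(1+2Lh)f(t)+Ch(h+\tau+\sigma)+2e(\tau)+2e(\sigma).
\]
Take $h=T/n$ and iterate from $f(0)=0$. Using \eqref{lip} between grid points, we get
\[
\limsup_{\tau,\sigma\downarrow0}\ \sup_{[0,T]}f\le\frac Cn\qquad\text{for every }n.
\]
Hence $u^\tau$ converges locally uniformly to a curve $u$, which is locally Lipschitz by \eqref{lip}. Every $y\in D(\phi)$ lies in some $B_R$. Lower semicontinuity and Fatou's lemma then turn \eqref{approx} into \eqref{intevi} with $-L$ in place of $\lambda$. This proves {\it ii)}.

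\medskip
{\it Step 6: Conclusion.}
Points of finite slope are dense in $D(\phi)$. Indeed, one step of \eqref{scheme} from any $x_0\in D(\phi)$ gives a point $x_1$ of finite slope, by \eqref{slopek}. Moreover $d^2(x_0,x_1)\le2\tau(\phi(x_0)-\phi(x_1))$, so $x_1\to x_0$ as $\tau\downarrow0$ by \eqref{lower}.

Given $x\in\overline{D(\phi)}$, take points of finite slope converging to $x$. By the contraction estimate, the corresponding solutions converge locally uniformly. By \eqref{lower} and Fatou's lemma, the limit satisfies \eqref{intevi} and has locally integrable energy. Thus $\phi$ generates an $\EVI_{-L}$ flow, which is the claim if $\lambda\le0$.

If $\lambda>0$, we improve the constant by the usual argument \cite[\S3]{MS}. Fix $t>0$, $y\in D(\phi)$, an admissible geodesic $b$ from $u_t$ to $y$, and $r\in(0,1)$. For every $w$ we have $d^2(w,y)\le d^2(w,b_r)/r+d^2(b_r,y)/(1-r)$, with equality at $w=u_t$. The $\EVI_0$ inequality tested with $b_r$ therefore gives
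\[
\frac12\frac{d^+}{dt}d^2(u_t,y)\le\frac{\phi(b_r)-\phi(u_t)}r\le\phi(y)-\phi(u_t)-\frac\lambda2(1-r)d^2(u_t,y).
\]
Letting $r\downarrow0$ we obtain {\it iii)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{pro1} and \ref{pro2}, $X$ is weakly commutative. By Proposition \ref{pro:lift}, so are $\PP(X)$ and all the iterated spaces. These spaces are complete, and Theorem \ref{th:abstract} applies to each of them.
\end{proof}

\section{Convexity of the functional and of the base}\label{sec:convexity}

An EVI flow carries geometric information. Daneri and Savar\'e \cite[Theorem 3.2]{DS} proved that if $\phi$ generates an $\EVI_\lambda$ flow, then \eqref{convex} holds along every geodesic contained in $\overline{D(\phi)}$. Geodesics of $\PP(X)$ may branch and need not be unique, so the following is not evident from Definition \ref{def1}.

\begin{corollary}
Let $X$ be as in Theorem \ref{main1}, and let $\phi$ be proper, lower semicontinuous and $\lambda$-convex on $\PP(X)$. Then \eqref{convex} holds along every geodesic contained in $\overline{D(\phi)}$. If $\psi$ is lower semicontinuous and $\lambda'$-convex, $D(\psi)\subset\overline{D(\phi)}$, and $\phi+\psi$ is proper, then $\phi+\psi$ generates an $\EVI_{\lambda+\lambda'}$ flow.
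\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main1} and the result just quoted. By that assertion, a geodesic between two points of $D(\phi+\psi)$ that is admissible for $\psi$ is also admissible for $\phi$. Hence $\phi+\psi$ is $(\lambda+\lambda')$-convex, and Theorem \ref{main1} applies again.
\end{proof}

We turn to the converse statements. Recall that $X$ is a Busemann space if $s\mapsto d(a_s,b_s)$ is convex for every pair of geodesics $a,b$. The proof of {\it i)} adapts the action estimate of \cite{DS}.

\begin{proof}[Proof of Theorem \ref{main2}]
The ``if'' parts are contained in Theorem \ref{main1}. Assume that $\PP(X)$ has the generation property.

In case {\it ii)}, the relative entropy with respect to $\mathfrak m$ is proper, lower semicontinuous and $K$-convex on $\PP(X)$; see \cite{St1,V}. It therefore generates an $\EVI_K$ flow. By \cite{AGS2,AGMR}, this implies that the Cheeger energy is quadratic, that is, the space is $\RCD(K,N)$.

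In case {\it i)}, fix $p\in X$ and let $\phi:=\frac12d^2(\cdot,p)$, which is $0$-convex on $X$. Identify $X$ with the closed set of Dirac masses, and extend $\phi$ by $+\infty$ to the rest of $\PP(X)$. The extension is lower semicontinuous and $0$-convex, so $\phi$ has an $\EVI_0$ flow $(\mathsf S_t)$ on $X$.

The slope of $\phi$ is $d(\cdot,p)$. By \eqref{ede}, the curve $\mathsf S_tx$ has speed $d(\mathsf S_tx,p)=e^{-t}d(x,p)$. Hence it runs along the unique geodesic from $x$ to $p$. The Busemann property and \eqref{intevi} now give
\begin{align*}
d(\mathsf S_tx,\mathsf S_tx')&\le e^{-t}d(x,x'),\\
d^2(x,\mathsf S_tx')&\le d^2(x,x')+2t\big(\phi(x)-e^{-2t}\phi(x')\big).
\end{align*}
Given $y,z\in X$, let $y=w_0,w_1,\dots,w_n=z$ be equally spaced along their geodesic, and put $h=t/n$. For fixed $n$ and $t\downarrow0$,
\begin{align*}
d^2(y,\mathsf S_tz)&\le n\sum_{i=0}^{n-1}d^2(\mathsf S_{ih}w_i,\mathsf S_{(i+1)h}w_{i+1})\\
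&\le n\sum_{i=0}^{n-1}e^{-2ih}\Big(\frac{d^2(y,z)}{n^2}+2h\big(\phi(w_i)-e^{-2h}\phi(w_{i+1})\big)\Big)\\
&=\Big(1-\frac{n-1}n\,t\Big)d^2(y,z)+2t\big(\phi(y)-\phi(z)\big)+O(t^2).
\end{align*}
Since $n$ is arbitrary,
\begin{equation}\label{evione}
\limsup_{t\downarrow0}\frac{d^2(y,\mathsf S_tz)-d^2(y,z)}{2t}\le\phi(y)-\phi(z)-\frac12d^2(y,z).
\end{equation}
Let $a$ be a geodesic and $z=a_s$. This point minimizes $(1-s)d^2(a_0,\cdot)+s\,d^2(a_1,\cdot)$. Adding \eqref{evione} for $y=a_0$ and $y=a_1$, with weights $1-s$ and $s$, we get
\[
d^2(a_s,p)\le(1-s)d^2(a_0,p)+s\,d^2(a_1,p)-s(1-s)|a|^2 .
\]
As $p$ is arbitrary, $X$ is $\CAT(0)$.
\end{proof}

\section{Weak commutativity under curvature bounds}\label{sec:curvature}

It remains to prove Propositions \ref{pro1} and \ref{pro2}. In \eqref{wc} the length $|b|$ stays bounded, so \eqref{expand} gives
\begin{equation}\label{reduced}
\DD\le|a||b|(P+Q)+o(1)\qquad\text{as }s\downarrow0,\text{ uniformly in }b.
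\end{equation}
We also note a localization property. By the triangle inequality, the numerator of $P$ does not decrease if $a_1$ is replaced by any point of $a$ beyond $a_s$. Likewise, the numerator of $Q$ does not decrease if $b_1$ is replaced by any point of $b$.

\subsubsection*{Sectional curvature bounds}
We use the comparison theorems in \cite[Chapters II.1 and II.3]{BH} and \cite[Chapters 4 and 10]{BBI}. In a model surface of constant curvature, a hinge with sides $l,h$ and angle $\omega$ has third side
\begin{equation}\label{hinge}
l-h\cos\omega+O(h^2)\qquad\text{as }h\downarrow0.
\end{equation}
The error is uniform in $\omega$, and in $l$ as long as $l$ stays in a compact set of positive numbers smaller than the diameter of the model.

\begin{proof}[Proof of Proposition \ref{pro1}]
We take $\theta=\chi=1$. Let $s_n\downarrow0$ and $r_n:=ms_n$, and let $b^n$ be geodesics from $z_n:=a_{s_n}$ to points of $E$. We show that $\limsup_n\DD(a,b^n;s_n,1,r_n)\le0$. Passing to a subsequence, we may assume that $|b^n|$ converges. By \eqref{reduced} we may also assume that $|a|>0$ and $\lim_n|b^n|>0$, and it suffices to prove
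\begin{equation}\label{goal}
\limsup_n\,(P_n+Q_n)\le0 .
\end{equation}
Put $z:=a_0$, $p:=a_\sigma$ and $q_n:=b^n_\sigma$. We take $\sigma>0$ so small that, for large $n$, these points lie well inside a ball about $z$ where the curvature bound holds. By localization, for large $n$,
\begin{equation}\label{local}
P_n\le\frac{d(b^n_{r_n},p)-d(z_n,p)}{r_n|b^n|},\qquad Q_n\le\frac{d(z,q_n)-d(z_n,q_n)}{s_n|a|}.
\end{equation}

Suppose first that the curvature is bounded below near $z$. Let $\omega_n^+$ and $\omega_n^-$ be the angles at $z_n$ between $b^n$ and the forward and backward parts of $a$. These angles are adjacent, so their sum is $\pi$. Hinge comparison and \eqref{hinge} give $P_n\le-\cos\omega_n^++o(1)$ and $Q_n\le-\cos\omega_n^-+o(1)$. This proves \eqref{goal}.

Suppose now that the ball is $\CAT(\kappa)$. Along a subsequence, $b^n$ converges uniformly to a geodesic $b$ starting from $z$. If $X$ is proper this follows from the Arzel\`a--Ascoli theorem. If $X$ is $\CAT(0)$ it follows from the compactness of $E$ and the continuous dependence of geodesics on their endpoints. Let $\omega$ be the Alexandrov angle between $a$ and $b$ at $z$. Let $\omega_\sigma$ be the angle at $z$ in the $\kappa$-comparison triangle of $z,p,b_\sigma$, so that $\omega_\sigma\to\omega$ as $\sigma\downarrow0$.

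The comparison angles of the triangles $z_n,p,q_n$ at $z_n$ converge to $\omega_\sigma$. Since $b^n_{r_n}$ lies on the side from $z_n$ to $q_n$, the $\CAT(\kappa)$ inequality and \eqref{hinge} give
\[
\limsup_nP_n\le-\cos\omega_\sigma .
\]
In the triangle $z,z_n,q_n$, the Alexandrov angle at $z$ equals $\angle_z(p,q_n)$ and does not exceed the comparison angle. Therefore
\[
d(z_n,q_n)\ge d(z,q_n)-s_n|a|\cos\angle_z(p,q_n)-O(s_n^2).
\]
Angles with a fixed vertex depend continuously on the other two points \cite[Proposition II.3.3]{BH}, so $\angle_z(p,q_n)\to\omega$. We conclude that $\limsup_nQ_n\le\cos\omega$. Letting $\sigma\downarrow0$ gives \eqref{goal}.
\end{proof}

\subsubsection*{Ricci curvature bounds}
Here we avoid angles and work at a single scale, at which the space almost splits along $a$. We use Gigli's splitting theorem \cite{G}: an $\RCD(0,N)$ space containing a line is isometric to a product $\R\times Z$ with the Pythagorean distance. The $\R$-coordinate is the Busemann function of the line, so the line has the form $t\mapsto(t,z_0)$.

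We need the following consequence. For every $\eta\in(0,1)$ there is $R\ge1/\eta$, depending only on $\eta$ and $N$, with this property. If $c:[-R,R]\to X$ is a unit speed minimizing curve in an $\RCD(-1/R,N)$ space and $d(w,c_0)=1$, then for some $\xi\in[-1,1]$
\begin{equation}\label{split}
\Big|d(w,c_t)-\sqrt{1-2t\xi+t^2}\Big|\le\eta\qquad\text{for all }|t|\le1/\eta .
\end{equation}
Otherwise, take counterexamples with $R\to\infty$, pointed at $c_0$, and normalize the measure of the unit ball. By compactness and stability of the $\RCD$ condition \cite{GMS,V}, a subsequence converges in the pointed measured Gromov--Hausdorff sense to an $\RCD(0,N)$ space. The curves converge to a line $t\mapsto(t,z_0)$, and the points $w$ to some $(\xi,z')$ at distance one from $(0,z_0)$. In the limit the left hand side of \eqref{split} vanishes identically, a contradiction.

\begin{proof}[Proof of Proposition \ref{pro2}]
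We may assume $\eps<1$. Let $\eta:=\eps^4/8$, let $R$ be as above, and set
\[
\chi:=\frac\eps{2R},\qquad\theta:=\frac{\chi\eps^2}2,\qquad r:=\chi ms .
\]
By \eqref{reduced}, it is enough to show that for small $s$ and all $b$ with $|a||b|>0$,
\begin{equation}\label{goal2}
P+Q\le\eps\Big(\varrho+\frac1\varrho\Big),\qquad\text{where }\varrho:=\frac{m|b|}{|a|}.
\end{equation}
Since $P+Q\le2$, we only need to consider $\eps/2\le\varrho\le2/\eps$.

Put $\ell:=r|b|=\chi\varrho s|a|$, so that $\ell\le s|a|/R$, and consider the rescaled distance $\tilde d:=d/\ell$. For small $s$, uniformly in $b$, the rescaled space is $\RCD(-1/R,N)$. If $s\le1/2$, the curve $c_t:=a_{s+t\ell/|a|}$ is defined for $|t|\le R$ and has unit speed for $\tilde d$. The point $w:=b_r$ satisfies $\tilde d(w,c_0)=1$, so \eqref{split} holds for some $\xi$. Moreover
\[
a_{s-\theta s}=c_{-h},\qquad h:=\frac\theta{\chi\varrho}=\frac{\eps^2}{2\varrho}\in\Big[\frac{\eps^3}4,\eps\Big].
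\]
By localization we may replace $a_1$ with $c_{1/\eta}$ in $P$, and $b_1$ with $w$ in $Q$. Using \eqref{split} and the inequality $\sqrt A\le(A+T^2)/(2T)$, with $T=1/\eta$ and $T=1$ respectively, we obtain
\[
P\le\tilde d(w,c_{1/\eta})-\frac1\eta\le-\xi+2\eta,\qquad Q\le\frac{\tilde d(w,c_{-h})-1}h\le\xi+\frac h2+\frac\eta h .
\]
Thus $P+Q\le\eps/4+\eps/2+\eps/2\le2\eps$, and \eqref{goal2} follows.
\end{proof}

\section{The case of polyhedral bases}\label{sec:cones}

The method also applies when both curvature bounds fail in every neighbourhood of a point. The Euclidean cone over a metric space $(\Sigma,d_\Sigma)$ is $[0,\infty)\times\Sigma$, with $\{0\}\times\Sigma$ collapsed to the apex, endowed with the distance
\[
d^2\big((t,\xi),(t',\xi')\big)=t^2+t'^2-2tt'\cos\min\{\pi,d_\Sigma(\xi,\xi')\}.
\]
We call $X$ locally conical if each $z\in X$ has a neighbourhood isometric to a neighbourhood of the apex of some Euclidean cone, with $z$ corresponding to the apex.

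A connected Euclidean polyhedral complex with countably many cells and finitely many isometry types of cells is complete, separable, geodesic and locally conical \cite[Chapter I.7]{BH}. The same is true of the Euclidean cone over a finite connected metric graph. The tetrahedral soap film cone of \cite{La} is an example.

\begin{corollary}\label{cor:cone}
The conclusions of Theorem \ref{main1} hold for every complete, separable, geodesic and locally conical space $X$.
\end{corollary}

\begin{proof}
By Proposition \ref{pro:lift} and Theorem \ref{th:abstract}, it suffices to show that $X$ is weakly commutative. We follow the proof of Proposition \ref{pro1} up to \eqref{local}, choosing $\sigma$ so that $a|_{[0,\sigma]}$ and $b^n|_{[0,\sigma]}$ lie in a conical neighbourhood of $z$. There $a$ runs along a ray $\{(t,\xi_0):t\ge0\}$. Consider the map from the cone to the complex plane given by
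\[
\Phi(t,\xi):=t\exp\big(i\min\{\pi,d_\Sigma(\xi_0,\xi)\}\big).
\]
By the distance formula and the triangle inequality in $\Sigma$, the map $\Phi$ is $1$-Lipschitz. It also preserves the distance between any point of the ray and any point of the cone.

In particular $\Phi$ preserves $d(z_n,q_n)$, so it maps $b^n|_{[0,\sigma]}$ to a straight segment travelled with speed $|b^n|$. Each distance in \eqref{local} involves one of the points $z,z_n,p$ of the ray, and is therefore preserved too. Let $\omega_n$ be the angle between the segment and the positive real direction. Formula \eqref{hinge} in the plane gives $P_n\le-\cos\omega_n+o(1)$ and $Q_n\le\cos\omega_n+o(1)$. Hence \eqref{goal} holds.
\end{proof}

\end{document}
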